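\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\title{The threshold in the Duke--Erd\H{o}s--R\"odl problem on cycle-connected subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the values of $\beta$ for which every graph with $n$ vertices and $n^{2-\beta}$ edges has a subgraph with $\Omega(n^{2-2\beta})$ edges, any two of which lie on a cycle of length at most 8 in the subgraph. This holds for $\beta\le 1/3$, even if adjacent edges must lie on a cycle of length at most 6, and for $0<\beta<1/3$ we obtain the asymptotically optimal number $(2-o(1))n^{2-2\beta}$ of edges. For every $1/3<\beta<1$ it fails by a power of $n$. This answers a question of Fox and Sudakov about a problem of Duke, Erd\H{o}s, and R\"odl.
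\end{abstract}

\section{Introduction}

A graph is {\it $C_8$-connected} if any two of its edges lie on a common even cycle of length at most 8. It is {\it strongly $C_8$-connected} if, in addition, any two edges with a common vertex lie on a common cycle of length at most 6. When these terms are applied to a subgraph, the cycles must be contained in that subgraph.

Duke, Erd\H{o}s, and R\"odl \cite{DE,DER84,DER91,DER92} studied how large a cycle-connected subgraph is forced by a given number of edges. The following problem goes back to their 1984 paper \cite{DER84}; see also \cite{CG}.

\begin{problem}\label{problem}
For which $0<\beta<1$ is there a constant $c>0$ such that every graph with $n$ vertices and at least $n^{2-\beta}$ edges has a $C_8$-connected subgraph with at least $cn^{2-2\beta}$ edges?
\end{problem}

One cannot ask for more than this order of magnitude. A disjoint union of cliques of order $(2+o(1))n^{1-\beta}$ can have $n^{2-\beta}$ edges, while each of its components has only $(2+o(1))n^{2-2\beta}$.

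Duke, Erd\H{o}s, and R\"odl asked whether the answer is positive for all small $\beta$. They obtained the bound $cn^{2-2\beta}$ with cycles of length up to twelve \cite{DER84}, and they treated graphs of constant density by the regularity lemma \cite{DER91}. Fox and Sudakov \cite{FS} settled their question by finding a strongly $C_8$-connected subgraph with $\frac1{64}n^{2-2\beta}$ edges whenever $\beta<1/5$. They also noted that graphs without short cycles give a negative answer for $\beta$ near 1, and they asked for the exact range of $\beta$, which is how we have stated the problem. Recently Li \cite{Li} gave a positive answer for $\beta\le1/3$, with an unspecified constant and without the condition on adjacent edges.

We solve Problem \ref{problem} completely. Our first theorem shows that the exponent $1/3$ cannot be improved.

\begin{theorem}\label{negative}
For every $1/3<\beta<1$ there is $\delta>0$ such that, for all sufficiently large $n$, some bipartite graph with $n$ vertices and at least $n^{2-\beta}$ edges has no $C_8$-connected subgraph with more than $n^{2-2\beta-\delta}$ edges.
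\end{theorem}

Our second theorem extends the theorem of Fox and Sudakov, in its strong form, to all remaining values of $\beta$. Below the threshold it gives the best possible constant.

\begin{theorem}\label{positive}
For sufficiently large $n$, every graph with $n$ vertices and average degree $d\ge n^{2/3}$ has a strongly $C_8$-connected subgraph with at least
$$\frac{d^2}{2+2000\,n^{2/3}/d}$$
edges. In particular, $n^{2-\beta}$ edges force such a subgraph with at least $\frac1{251}n^{2-2\beta}$ edges if $0<\beta\le1/3$, and with at least $(2-o(1))n^{2-2\beta}$ edges if $0<\beta<1/3$ is fixed.
\end{theorem}

The graphs in Theorem \ref{negative} are subgraphs of a blow-up of a sparse random subgraph of a projective plane. The plane forces a $C_8$-connected subgraph to be essentially a union of a few trees of depth two, blown up. A set system made from balls in high dimension then prevents these trees from having many branches. Our use of Euclidean convexity here is inspired by the Behrend-type constructions of Fox and Loh \cite{FL} and of Alon, Moitra, and Sudakov \cite{AMS}. Blow-ups of sparse graphs were used to exclude large subgraphs of diameter three in \cite{FS2}.

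The proof of Theorem \ref{positive} works around a single vertex, as in \cite{FS}. It uses Li's idea \cite{Li} of routing cycles through a random set of ``anchors'' with pairwise large codegree. The additional work consists in keeping almost all of the available edges, which rules out passing to a bipartite subgraph, and in handling adjacent edges and the parity of the cycles.

\section{Proof of Theorem \ref{negative}}

We deduce the theorem from the following statement.

\begin{proposition}\label{construction}
There is an absolute constant $k_0$ with the following property. Let $R\ge1$ and $k\ge\max(k_0,R^3)$ be integers, and let $(10R)^{2k}\le D\le(10R)^{2k+2}$. Then there is a bipartite graph with at most $(400R)^{3k}$ vertices and average degree at least $D$ in which every $C_8$-connected subgraph has at most $\exp(-\frac{k}{32R^2})D^2$ edges.
\end{proposition}

To see that this suffices, fix $1/3<\beta<1$. As $2/(1-\beta)>3$, we can fix $R$ with $(400R)^3\le\frac12(10R)^{2/(1-\beta)}$. For large $n$, put $D=4n^{1-\beta}$ and choose $k$ with $(10R)^{2k}\le D<(10R)^{2k+2}$. The graph given by the proposition has at most $2^{-k}D^{1/(1-\beta)}\le n$ vertices. Take as many disjoint copies of it as fit on $n$ vertices, and leave the other vertices isolated. The copies cover at least $n/2$ vertices, so there are at least $nD/4=n^{2-\beta}$ edges. The edges of a $C_8$-connected subgraph all lie in one copy. Since $k>\frac{\ln D}{2\ln(10R)}-1$, Theorem \ref{negative} follows with $\delta=\frac{1-\beta}{65R^2\ln(10R)}$.

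For the rest of this section fix $R,k,D$ as in the proposition, with $k_0$ sufficiently large, and put
$$\kappa=\exp\Big(-\frac{k}{16R^2}\Big).$$
We use the following form of Chernoff's bound: if $\xi$ is a sum of independent indicator variables and $t\ge6\,\mathbb{E}[\xi]$, then $\mathbb{P}[\xi\ge t]\le2^{-t}$.

We begin with the set system. In a family of $L$ sets of density $\rho$, an average element lies in $\rho L$ sets, and these sets pairwise intersect. We need a dense family in which any subfamily with pairwise intersections of size at least {\it two} is much smaller than this.

\begin{lemma}\label{sets}
There are integers $m,s$ with $R^k\le m\le(3R)^k$ and $\rho:=s/m\ge3^{-k}$ such that, for every integer $L\ge(30R)^k$, there are $s$-element sets $T_1,\ldots,T_L\subset[m]$ with the following properties.\\
{\bf (i)}\, Every element of $[m]$ lies in $T_i$ for at most $6k^2\rho L$ indices $i$.\\
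{\bf (ii)}\, If $I\subset[L]$ and $|T_i\cap T_j|\ge2$ for all distinct $i,j\in I$, then $|I|\le6k^2\kappa\rho L$.
\end{lemma}

\begin{proof}
Let $B_r$ be the closed ball of radius $r$ about the origin in $\mathbb{R}^k$. Let $Z$ be a maximal subset of $B_R$ whose points are at mutual distance at least 1. Comparing volumes shows that $m=|Z|$ satisfies $R^k\le m\le(2R+1)^k\le(3R)^k$. We identify $Z$ with $[m]$. For $x\in B_{2R}$ put $Z(x)=\{z\in Z:|z-x|\le R\}$. If $Z(x)\cap Z(x')$ contains distinct points $z,z'$, then
$$|x-x'|^2+|z-z'|^2\le|x-z|^2+|x-z'|^2+|x'-z|^2+|x'-z'|^2\le4R^2,$$
since the difference between the first two expressions is $|x+x'-z-z'|^2$. Therefore
\begin{equation}\label{close}
|Z(x)\cap Z(x')|\ge2\quad\mbox{implies}\quad|x-x'|\le\sqrt{4R^2-1}\le2R-\frac1{4R}.
\end{equation}

We next cover all sets of this diameter by a small family of polytopes. Let $U$ be a maximal set of unit vectors at mutual distance at least $\frac1{4R}$. Then $|U|\le(8R+1)^k\le(9R)^k$, and for every unit vector $v$ some $u\in U$ has $\langle u,v\rangle\ge1-\frac1{32R^2}$. Let $\mathcal P$ be the family of all sets
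$$\Big\{x\in\mathbb{R}^k:\ a_u\le\langle x,u\rangle\le a_u+2R-\frac3{16R}\ \mbox{ for all }u\in U\Big\},$$
where each $a_u$ is an integer multiple of $\frac1{16R}$ in $[-2R,2R]$. Every nonempty set $X\subset B_{2R}$ of diameter at most $2R-\frac1{4R}$ lies in a member of $\mathcal P$: obtain $a_u$ by rounding down $\inf_{x\in X}\langle x,u\rangle$. On the other hand, each member of $\mathcal P$ has diameter at most
$$2R\cdot\frac{1-3/(32R^2)}{1-1/(32R^2)}\le2R\Big(1-\frac1{16R^2}\Big).$$
By the isodiametric inequality, which says that a ball has the largest volume among sets of given diameter, each member of $\mathcal P$ has volume at most $\kappa\,{\rm vol}(B_R)$. Also $|\mathcal P|\le(64R^2+1)^{(9R)^k}$, so $m+|\mathcal P|\le2^{k(9R)^k}$.

Let $x$ be uniformly distributed in $B_{2R}$. Then $\mathbb{P}[z\in Z(x)]=2^{-k}$ for each $z\in Z$, and $\mathbb{P}[x\in P]\le\kappa2^{-k}$ for each $P\in\mathcal P$. Since $\sum_{j=1}^m\mathbb{P}[|Z(x)|\ge j]=2^{-k}m$ and $\sum_{j=1}^m1/j\le k^2$, there is $s\in[m]$ such that, with $\rho=s/m$,
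$$\mathbb{P}[|Z(x)|\ge s]\ge\frac{2^{-k}}{k^2\rho}.$$
In particular $k^2\rho\ge2^{-k}$, and so $\rho\ge3^{-k}$.

Given $L$, choose $x_1,\ldots,x_L$ independently from the distribution of $x$ conditioned on $|Z(x)|\ge s$, and let $T_i$ be an $s$-element subset of $Z(x_i)$. For $z\in Z$ and $P\in\mathcal P$ we have
$$\mathbb{P}[z\in Z(x_i)]\le k^2\rho\qquad\mbox{and}\qquad\mathbb{P}[x_i\in P]\le k^2\kappa\rho.$$
Note that $k^2\kappa\rho L\ge\kappa2^{-k}(30R)^k\ge(10R)^k$. By Chernoff's bound, with probability at least $1-2^{k(9R)^k-(10R)^k}>0$, every $z$ lies in $Z(x_i)$ for at most $6k^2\rho L$ indices and every $P$ contains $x_i$ for at most $6k^2\kappa\rho L$ indices. The first statement gives (i). If $I$ is as in (ii), then by (\ref{close}) the points $x_i$ with $i\in I$ lie in one member of $\mathcal P$, so the second statement gives (ii).
\end{proof}

Take $m,s,\rho$ from the lemma, and put $L=\lceil4D/(\rho s)\rceil$ and $p=4^{-k}$. Since $(R/9)^k\le\rho s\le(3R)^k$, we have
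\begin{equation}\label{param}
4D\le\rho sL\le5D,\qquad(30R)^k\le L\le(1000R)^k,\qquad\frac1L\le p^2\le\kappa\rho^2.
\end{equation}
Fix sets $T_1,\ldots,T_L$ as in the lemma. By Bertrand's postulate there is a prime $q$ with $L/3\le p(q+1)\le2L/3$. Let $\Pi$ be the incidence graph of a projective plane of order $q$. This bipartite graph is $(q+1)$-regular, and any two vertices in the same class have exactly one common neighbor. Its number of vertices $\nu$ satisfies
$$\nu\le2(L/p)^2\le2(4000R)^{2k}<2^{k^2}.$$

\begin{lemma}\label{plane}
There is a spanning subgraph $F$ of $\Pi$ with the following properties.\\
{\bf (i)}\, All degrees in $F$ lie between $L/4$ and $L$.\\
{\bf (ii)}\, If $F$ contains all edges of $\Pi$ inside a vertex set $X$, then there are at most $k|X|$ such edges.\\
{\bf (iii)}\, If $X$ lies in one vertex class and $|X|\le k^3L$, then at most $3k^6p^2L^2$ vertices have two or more $F$-neighbors in $X$.\\
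{\bf (iv)}\, Suppose that $X$ lies in one vertex class, $|X|\ge2$, and any two vertices of $X$ have a common neighbor in $F$. Then $X$ is covered by the $F$-neighborhoods of at most $k$ vertices, each of which has at least two $F$-neighbors in $X$.
\end{lemma}

\begin{proof}
Keep each edge of $\Pi$ independently with probability $p$. We show that each property holds with probability tending to 1 as $k\to\infty$. For (i) this follows from the concentration of the binomial distribution, as the expected degree lies in $[L/3,2L/3]$ and $L\ge30^k$.

Suppose that we assign in advance a set $E(X)$ of edges of $\Pi$ to each nonempty vertex set $X$. The probability that some $X$ has $|E(X)|>k|X|$ and $E(X)\subset E(F)$ is at most
$$\sum_{j\ge1}\nu^jp^{kj}\le\sum_{j\ge1}2^{-k^2j}=o(1).$$
Taking $E(X)$ to be the set of edges inside $X$ proves (ii).

For (iv), let $E(X)$ instead consist of the edges of $\Pi$ joining $X$ to vertices that have at least two $\Pi$-neighbors in $X$. Common neighbors in $\Pi$ are unique, so the hypothesis of (iv) implies $E(X)\subset E(F)$. We may thus assume that $|E(X)|\le k|X|$, so some $x_0\in X$ lies in at most $k$ edges of $E(X)$. The other ends of these edges are the required vertices, since they include the common neighbor of $x_0$ and $x$ for every other $x\in X$.

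For (iii), fix $X$. The events that $y$ has at least two $F$-neighbors in $X$ are independent for different vertices $y$ of the other class. Their probabilities sum to at most $p^2\binom{|X|}{2}\le k^6p^2L^2/2$. By Chernoff's bound and (\ref{param}), the set $X$ violates (iii) with probability at most $2^{-3k^6p^2L^2}\le2^{-3k^6L}$. There are at most $(\nu+1)^{k^3L}\le2^{k^5L}$ choices for $X$.
\end{proof}

We can now define the graph. At each vertex $u$ of $F$, assign distinct indices from $[L]$ to the neighbors of $u$, and write $T(u,v)=T_i$ if the neighbor $v$ receives the index $i$. Let $G$ have vertex set $V(F)\times[m]$, and join $(u,a)$ to $(v,b)$ exactly when
$$uv\in E(F),\qquad a\in T(u,v),\qquad b\in T(v,u).$$
We say that the vertex $(u,a)$ lies {\it over} $u$, and that such an edge lies over $uv$. There are exactly $s^2$ edges over each edge of $F$. The graph $G$ is bipartite and has $\nu m\le(400R)^{3k}$ vertices. Its average degree is at least $\frac L4\cdot\frac{s^2}m=\rho sL/4\ge D$. By Lemma \ref{sets}(i), its maximum degree is at most $6k^2\rho sL$.

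Let $G'$ be a $C_8$-connected subgraph of $G$ with at least one edge and no isolated vertices. Let $F'$ be the subgraph of $F$ formed by the edges over which $G'$ has an edge, and let $V_1,V_2$ be the vertex classes of $F'$.

\begin{lemma}\label{small}
The graph $F'$ is an induced subgraph of $\Pi$, and $\min(|V_1|,|V_2|)\le k^3L$.
\end{lemma}

\begin{proof}
Any two vertices of $G'$ are at distance at most 4 in $G'$. Hence every $u\in V_1$ and $v\in V_2$ are joined in $F'$ by a path of length 1 or 3. If $uv$ is an edge of $\Pi$, then the length cannot be 3, because $\Pi$ has no 4-cycle. So $F'$ is induced.

By Lemma \ref{plane}(ii), every subgraph of $F'$ has a vertex of degree at most $2k$. Removing such vertices one at a time gives an orientation of $F'$ with all outdegrees at most $2k$. Each path of length 3 can be traversed from one of its ends so that at least two steps follow the orientation. There are therefore at most $3(2k)^2L\,|V(F')|$ such paths. There are also at most $k|V(F')|$ edges. Thus $|V_1||V_2|\le13k^2L(|V_1|+|V_2|)$, which gives $\min(|V_1|,|V_2|)\le26k^2L\le k^3L$.
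\end{proof}

By symmetry we may assume that $|V_1|\le k^3L$. Call a vertex of $V_2$ a {\it leaf} if it has degree one in $F'$, and call its edge a {\it leaf edge}. By Lemma \ref{plane}(iii), at most $3k^6p^2L^2$ vertices of $V_2$ are not leaves. Apply Lemma \ref{plane}(ii) to these vertices together with $V_1$. It shows that the number of edges of $F'$ other than leaf edges is at most $k(k^3L+3k^6p^2L^2)\le4k^7p^2L^2$. By (\ref{param}), the number of edges of $G'$ over them is at most
\begin{equation}\label{nonleaf}
4k^7\kappa(\rho sL)^2.
\end{equation}
It remains to count the edges over leaf edges. Let $X\subset V_1$ be the set of vertices adjacent in $F'$ to a leaf.

\begin{lemma}\label{leaves}
Any two distinct vertices $u,u'\in X$ have a common neighbor $y$ in $F$, and it satisfies $|T(y,u)\cap T(y,u')|\ge2$. Moreover, every edge of $G'$ over a leaf edge at $u$ has an end in $\{u\}\times T(u,y)$.
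\end{lemma}

\begin{proof}
Let $e,e'$ be any edges of $G'$ over leaf edges $uv,u'v'$. Consider a cycle of length at most 8 in $G'$ through $e$ and $e'$. Since $v$ is a leaf, the cycle contains a path of length 2 through $e$ whose middle vertex lies over $v$ and whose ends both lie over $u$. Likewise it contains a path of length 2 through $e'$ with middle vertex over $v'$ and both ends over $u'$. These paths are disjoint, and their four ends lie in one vertex class of $G$. The rest of the cycle therefore consists of two paths of length exactly 2, each joining a vertex over $u$ to a vertex over $u'$.

The middle vertices of the latter two paths are distinct, and both lie over the unique common neighbor $y$ of $u$ and $u'$ in $\Pi$. Hence $yu,yu'\in E(F)$, and the two vertices give two elements of $T(y,u)\cap T(y,u')$. Finally, the end of $e$ over $u$ is adjacent to a vertex over $y$, so it lies in $\{u\}\times T(u,y)$.
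\end{proof}

If $|X|\le1$, then at most $Ls^2\le\kappa(\rho sL)^2$ edges of $G'$ lie over leaf edges. Suppose that $|X|\ge2$. By Lemma \ref{leaves} and Lemma \ref{plane}(iv), the set $X$ is covered by the $F$-neighborhoods of at most $k$ vertices. By Lemma \ref{leaves} and Lemma \ref{sets}(ii), each of these neighborhoods contains at most $6k^2\kappa\rho L$ vertices of $X$. Thus $|X|\le6k^3\kappa\rho L$. For each $u\in X$, the last part of Lemma \ref{leaves} gives $s$ vertices of $G$ that meet all edges of $G'$ over leaf edges at $u$. Using the bound on the maximum degree of $G$, the number of edges of $G'$ over leaf edges is at most
$$6k^3\kappa\rho L\cdot s\cdot6k^2\rho sL=36k^5\kappa(\rho sL)^2.$$
In either case, adding (\ref{nonleaf}) and using (\ref{param}) gives
$$e(G')\le5k^7\kappa(\rho sL)^2\le125k^7\kappa D^2\le\kappa^{1/2}D^2,$$
where the last step holds because $k/R^2\ge k^{1/3}$ and $k$ is large. This proves Proposition \ref{construction}, and with it Theorem \ref{negative}. \hfill$\Box$

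\section{Proof of Theorem \ref{positive}}

The notation of this section is independent of the previous one. Let $G$ have $n$ vertices and average degree $d\ge n^{2/3}$, with $n$ large. Put
$$\gamma=n^{2/3}/d\le1,\qquad h=\lceil200n^{1/3}\rceil,\qquad r=\lceil\sqrt n\,\rceil.$$
Give each vertex $v$ the weight $\mu(v)=\min(\deg(v),2d)$, and let $\mu(X)$ be the total weight of a set $X$.

We use the following terms relative to a vertex $w$ and a set $B\subset N(w)$. A vertex $x\ne w$ is {\it rich} if it has at least 10 neighbors in $B$. Two distinct vertices of $B$ are {\it linked} if they have at least 10 rich common neighbors; no vertex is linked to itself. An {\it inner edge} is an edge of $G$ with both ends in $B$ and at least one rich end.

\begin{lemma}\label{clean}
There are a vertex $w$ and a set $B\subset N(w)$ with the following properties.\\
{\bf (i)}\, $\mu(B)\ge d^2-0.45\,dn^{2/3}$.\\
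{\bf (ii)}\, Each vertex of $B$ is linked to all but at most $h$ vertices of $B$.\\
{\bf (iii)}\, Either there is no inner edge, or there is a matching of $r$ inner edges.
\end{lemma}

\begin{proof}
Every vertex $v$ satisfies $\deg(v)\mu(v)\ge2d\deg(v)-d^2$. Hence
$$\sum_w\mu(N(w))=\sum_v\deg(v)\mu(v)\ge nd^2.$$
Let $\theta(w)$ be the number of pairs in $N(w)$ that have at most 10 common neighbors in $G$. Then $\sum_w\theta(w)\le5n^2$, so we can fix $w$ with
$$\mu(N(w))-\frac{2d}h\,\theta(w)\ge d^2-\frac{10dn}h.$$
Start with $B=N(w)$ and perform the following operations as long as possible, always interpreting our terms relative to the current set $B$.

(a) If a vertex of $B$ fails to be linked to $h$ or more other vertices of $B$, remove it from $B$.

(b) If there is an inner edge but no matching of $r$ inner edges, remove from $B$ the vertices of a maximal matching of inner edges.

The final set satisfies (ii) and (iii). No vertex becomes rich as $B$ shrinks. So after (b) has been used there is never again an inner edge, and (b) removes at most $2\sqrt n$ vertices in total.

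Consider a pair which at some time lies in $B$ and is not linked. Either it is counted by $\theta(w)$, or at that time it has a common neighbor $x\ne w$ which is not rich. When $x$ first fails to be rich, it has at most 9 neighbors in $B$, so it accounts for at most 36 pairs during the whole process. There are thus at most $\theta(w)+36n$ such pairs. Each use of (a) destroys at least $h$ of them. Since weights are at most $2d$, the final set satisfies
$$\mu(B)\ge\mu(N(w))-\frac{2d}h(\theta(w)+36n)-4d\sqrt n\ge d^2-\frac{82dn}h-4d\sqrt n,$$
which implies (i).
\end{proof}

Fix such $w$ and $B$. We choose the anchors in two stages. The first few will take care of the edges at $w$ and of parity.

\begin{lemma}\label{first}
There is a set $S_0\subset B$ of 20 pairwise linked vertices such that each vertex of $B$ is linked to at least 14 of them. If there is an inner edge, we may also require that each $s\in S_0$ has a rich neighbor $v(s)\in B$ such that the 20 edges $sv(s)$ form a matching.
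\end{lemma}

\begin{proof}
If there is an inner edge, take a matching of $r$ inner edges, and form $Q$ by choosing from each of them an end whose partner is rich. Otherwise let $Q$ be any $r$-element subset of $B$, which exists as $|B|\ge\mu(B)/(2d)\ge d/4$. Sample 20 vertices of $Q$ independently and uniformly. A given vertex of $B$ fails to be linked to a given sample with probability at most $h/r=O(n^{-1/6})$. So with probability $1-o(1)$ the samples are pairwise linked, and in particular distinct. The probability that some vertex of $B$ fails to be linked to 7 or more samples is at most $n2^{20}(h/r)^7=o(1)$.
\end{proof}

\begin{lemma}\label{anchors}
There is a set $S$ of pairwise linked vertices, with $S_0\subset S\subset B$, such that the set $A$ of rich vertices having a neighbor in $S$ satisfies
$$\sum_{x\in A}|N(x)\cap B|\ge\frac{d^2}{1+1000\gamma}.$$
\end{lemma}

\begin{proof}
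Let $B^*$ be the set of vertices of $B$ that are linked to every vertex of $S_0$, so that $|B\setminus B^*|\le20h$. Write $t_x=|N(x)\cap B^*|$, and let $W$ be the set of vertices $x\ne w$ with $t_x\ge10$. All vertices of $W$ are rich, and
$$\sigma:=\sum_{x\in W}t_x\ge\sum_{b\in B^*}(\deg(b)-1)-9n\ge\mu(B)-40dh-10n\ge(1-\gamma/2)d^2.$$

Order $B^*$ uniformly at random. Let $S$ consist of $S_0$ and of every $b\in B^*$ that precedes all other vertices of $B^*$ not linked to $b$. The vertices of $S$ are pairwise linked.

Fix $x\in W$. For $b\in N(x)\cap B^*$, consider the event that $b$ comes first among the vertices of $B^*$ that are adjacent to $x$ or not linked to $b$. This event has probability at least $1/(t_x+h)$ and implies $b\in S$. The events for different $b$ are disjoint, so $\mathbb{P}[x\in A]\ge t_x/(t_x+h)$. By the Cauchy--Schwarz inequality and $nh\le201\gamma^2d^2\le201\gamma d^2$,
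$$\mathbb{E}\Big[\sum_{x\in A}|N(x)\cap B|\Big]\ge\sum_{x\in W}\frac{t_x^2}{t_x+h}\ge\frac{\sigma^2}{\sigma+nh}\ge\frac{(1-\gamma/2)^2d^2}{1+201\gamma}.$$
For $0\le\gamma\le1$ we have $(1-\gamma/2)^{-2}\le1+3\gamma$ and $(1+3\gamma)(1+201\gamma)\le1+1000\gamma$. Hence some ordering gives the required set.
\end{proof}

Let $G'$ consist of the edges $wb$ with $b\in B$ and of all edges of $G$ with one end in $A$ and the other in $B$. The sets $A$ and $B$ may overlap, but neither contains $w$. The sum in Lemma \ref{anchors} counts each edge of $G'$ at most twice, so $e(G')\ge d^2/(2+2000\gamma)$, as required.

If $b\in B$ is linked to $s\in S$, then their rich common neighbors lie in $A$. Thus $b$ and $s$ have at least 10 common neighbors in $A$, all joined to them in $G'$. We use this fact repeatedly to pick a vertex not used before. Let $e,f$ be distinct edges of $G'$. We first find a short cycle through them and then correct its parity.

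{\bf Case 1:} $e=wb$ and $f=wb'$. By Lemma \ref{first}, some $s\in S_0$ is linked to both $b$ and $b'$. Choosing suitable common neighbors $y,y'\in A$ gives the 6-cycle $w,b,y,s,y',b',w$.

{\bf Case 2:} $e$ and $f$ share a vertex other than $w$. They form a path of length 2. Any end of this path outside $B\cup\{w\}$ lies in $A$, and we extend the path there by a new vertex of $B$. The resulting path has length at most 4 and both ends in $B\cup\{w\}$. Joining its ends in $B$ to $w$ gives a cycle of length at most 6 through $w$, $e$ and $f$.

{\bf Case 3:} $e$ and $f$ are disjoint. Every edge of $G'$ lies on a path $w,b,x,s$ in $G'$ with $b\in B$, $x\in A$ and $s\in S$. For an edge $wb$, take $s\in S_0$ linked to $b$ and a common neighbor $x\in A$ of $b$ and $s$. For an edge $xu$ with $x\in A$ and $u\in B\setminus S$, take $b=u$ and a neighbor $s\in S$ of $x$. For an edge $xu$ with $x\in A$ and $u\in S$, take $s=u$ and another neighbor $b\in B$ of $x$.

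Let $w,b,x,s$ and $w,b',x',s'$ be such paths for $e$ and $f$. If they meet only in $w$, then a new common neighbor $y\in A$ of $s$ and $s'$ gives the 8-cycle $w,b,x,s,y,s',x',b',w$. Otherwise, close the paths by the edges $sw$ and $s'w$. We obtain two 4-cycles with at least two common vertices. Their union is 2-connected and has at most 6 vertices, so it contains a cycle of length at most 6 through $e$ and $f$. If this cycle avoids $w$, then it has at most four edges, two of which are disjoint, so it is a 4-cycle.

\medskip
In Cases 1 and 2 we found a cycle of length at most 6, which is the condition on adjacent edges. In every case we found either an even cycle of length at most 8 through $e$ and $f$, or a cycle $C$ of length 3 or 5 through $w$, $e$ and $f$. In the second situation at most one of $e,f$ contains $w$, so $C$ has an edge $wb$ different from both.

Since $G'$ is then not bipartite, it has an edge inside $B$, and this is an inner edge. So the vertices $v(s)$ of Lemma \ref{first} are defined, and they lie in $A\cap B$. The vertex $b$ is linked to at least 14 vertices $s\in S_0$, while $C$ meets at most four of the edges $sv(s)$. Choose $s\in S_0$ linked to $b$ with $s,v(s)\notin V(C)$. Then choose a common neighbor $y\in A$ of $b$ and $s$ outside $V(C)\cup\{v(s)\}$. Replacing the edge $bw$ of $C$ by the path $b,y,s,v(s),w$ gives a cycle of length 6 or 8 in $G'$ through $e$ and $f$. Hence $G'$ is strongly $C_8$-connected.

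The last sentence of Theorem \ref{positive} follows by substituting $d\ge2n^{1-\beta}$. \hfill$\Box$

\section{Concluding Remarks}

\begin{itemize}
\item Proposition \ref{construction} allows $R$ to grow, and this locates the threshold more precisely. Take $R=\lfloor(\ln D)^{1/4}\rfloor$. Then $k=\Theta(\ln D/\ln\ln D)$, the graph has at most $40^{3k}D^{3/2}$ vertices, and $k/R^2\to\infty$. Taking disjoint copies, we get an absolute constant $K$ with the following property. Whenever $D\to\infty$ and $D\le n^{2/3-K/\ln\ln n}$, there are $n$-vertex graphs of average degree at least $D/2$ whose $C_8$-connected subgraphs all have $o(D^2)$ edges. We do not know where the transition occurs between this degree and $n^{2/3}$. Nor do we know whether the constant 2 in Theorem \ref{positive} remains valid at $\beta=1/3$.

\item The saving $\delta$ in Theorem \ref{negative} is small, and we have not tried to optimize it. For $\beta>1/3$, the correct exponent for the largest guaranteed $C_8$-connected subgraph remains to be found. Near $\beta=1/3$, one way to improve our upper bound would be to find better set systems in Lemma \ref{sets}.
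\end{itemize}

\begin{thebibliography}{99}

\bibitem{AMS} N. Alon, A. Moitra, and B. Sudakov, Nearly complete graphs decomposable into large induced matchings and their applications, {\it J. Eur. Math. Soc.} {\bf 15} (2013), 1575--1596.

\bibitem{CG} F. Chung and R. Graham, {\it Erd\H{o}s on Graphs: His Legacy of Unsolved Problems}, A K Peters, 1998.

\bibitem{DE} R. Duke and P. Erd\H{o}s, Subgraphs in which each pair of edges lies in a short common cycle, {\it Congr. Numer.} {\bf 35} (1982), 253--260.

\bibitem{DER84} R. Duke, P. Erd\H{o}s, and V. R\"odl, More results on subgraphs with many short cycles, {\it Congr. Numer.} {\bf 43} (1984), 295--300.

\bibitem{DER91} R. Duke, P. Erd\H{o}s, and V. R\"odl, Extremal problems for cycle-connected graphs, {\it Congr. Numer.} {\bf 83} (1991), 147--151.

\bibitem{DER92} R. Duke, P. Erd\H{o}s, and V. R\"odl, Cycle-connected graphs, {\it Discrete Math.} {\bf 108} (1992), 261--278.

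\bibitem{FL} J. Fox and P.-S. Loh, On a problem of Erd\H{o}s and Rothschild on edges in triangles, {\it Combinatorica} {\bf 32} (2012), 619--628.

\bibitem{FS} J. Fox and B. Sudakov, On a problem of Duke--Erd\H{o}s--R\"odl on cycle-connected subgraphs, {\it J. Combin. Theory Ser. B} {\bf 98} (2008), 1056--1062.

\bibitem{FS2} J. Fox and B. Sudakov, Decompositions into subgraphs of small diameter, {\it Combin. Probab. Comput.} {\bf 19} (2010), 753--774.

\bibitem{Li} E. Li, On the Duke--Erd\H{o}s--R\"odl problem at the one-third threshold, preprint (2026), arXiv:2606.06522.

\end{thebibliography}

\end{document}
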